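\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm, heightrounded]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\gap}{\operatorname{gap}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{The critical Lane-Emden system on non-contractible domains}
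\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the critical Lane-Emden system
\[\begin{cases}
-\Delta u=v^p &\textup{in } \Omega,\\
-\Delta v=u^q &\textup{in } \Omega,\\
u=v=0 &\textup{on } \pa \Omega
\end{cases}\]
where $N \ge 3$, $\frac{1}{p+1}+\frac{1}{q+1}=\frac{N-2}{N}$, and $\Omega \subset \R^N$ is any smooth bounded domain that is not contractible. Its reduced homology may vanish.
We prove that solutions bifurcate from infinity along the hyperbola at arbitrarily large exponents $q_*$: either there are infinitely many solutions for $q=q_*$, or there is a solution for every $q$ in a sequence of open intervals converging to $q_*$.
An analogous result holds when the exponents are fixed and $\Omega$ is compressed in one direction.
In particular, the critical Lane-Emden equation is solvable in infinitely many linear images of every non-contractible domain.
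Thus, up to a linear change of variables, non-contractibility can replace the homological hypothesis of the Bahri-Coron theorem. Whether it can do so without such a change remains open.
\end{abstract}

\maketitle

\section{Introduction}
Let $N \ge 3$ and let $\Omega \subset \R^N$ be a smooth bounded domain. The solvability of the critical Lane-Emden equation
\begin{equation}\label{eq}
-\Delta u=u^{\frac{N+2}{N-2}},\quad u>0 \quad \textup{in } \Omega, \qquad u=0 \quad \textup{on } \pa\Omega
\end{equation}
is decided by the shape of $\Omega$. Pohozaev's identity excludes solutions when $\Omega$ is star-shaped. Coron \cite{Co} found a solution when $\Omega$ has a small hole, and Bahri and Coron \cite{BC} found one whenever $H_d(\Omega;\mathbb{Z}_2) \ne 0$ for some $d \ge 1$.
For $N=3$, the last condition says exactly that $\Omega$ is not contractible. In higher dimensions it is more restrictive, and the question whether non-contractibility is enough goes back to \cite{BC} and to Brezis' survey \cite{Br}.
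The essential case is that of an \emph{acyclic} domain, i.e., one with the integral homology of a point, whose fundamental group is non-trivial. A thickening in $\R^N$, $N \ge 5$, of a two-dimensional spine of the Poincar\'e homology sphere is an example.
The barycenter spaces used in \cite{BC} are then acyclic too, so they provide no homology class to work with.

The Hamiltonian counterpart of \eqref{eq} is the system
\begin{equation}\label{system}
\begin{cases}
-\Delta u=v^p,\quad -\Delta v=u^q &\textup{in } \Omega,\\
u,v>0 &\textup{in } \Omega,\\
u=v=0 &\textup{on } \pa \Omega
\end{cases}
\end{equation}
with $(p,q)$ on the Sobolev hyperbola
\begin{equation}\label{critical}
\frac{1}{p+1}+\frac{1}{q+1}=\frac{N-2}{N}.
\end{equation}
In $\R^N$ it has a radial ground state $(U,V)$ \cite{Lie, Li}. By the works of Hang \cite{Ha} and of Hulshof and van der Vorst \cite{HV}, every positive entire solution of finite energy is one of the bubbles
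\[(U_{x,\mu},V_{x,\mu})=\left(\mu^{-\frac{N}{q+1}}U\Big(\frac{\cdot-x}{\mu}\Big),\ \mu^{-\frac{N}{p+1}}V\Big(\frac{\cdot-x}{\mu}\Big)\right), \qquad (x,\mu) \in \R^N \times (0,\infty).\]
The energy assumption has recently been removed in \cite{GHPY}.
On bounded domains, Mitidieri \cite{Mi} and van der Vorst \cite{Va} ruled out solutions of \eqref{system}--\eqref{critical} in the star-shaped case.
Jin and Kim \cite{JK} constructed solutions when $N \ge 4$, $p \in (1,\frac{N-1}{N-2})$, and $\Omega$ has a small round hole.

In this paper we assume only that $\Omega$ is not contractible. We exploit the fact that \eqref{critical} is a curve, so that one can move a parameter while remaining exactly critical. A second such parameter comes from the linear images
\[\Omega_t=\{(x',tx_N): (x',x_N) \in \Omega\}, \qquad t>0.\]
Let $\lambda$ stand for either $q$ or $t$. A sequence of solutions $(u_n,v_n)$ with parameters $\lambda_n \to \lambda_*$ is said to \emph{concentrate} if each subsequence has a further subsequence along which
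\begin{equation}\label{concentrate}
\Big\|u_n^{q_n+1}-\sum_{i=1}^j U_{x_{in},\mu_{in}}^{q_*+1}\Big\|_{L^1(\R^N)} \to 0, \qquad \mu_{in} \to 0,
\end{equation}
for some $j \ge 1$ and some points $x_{in}$. Here $q_n \to q_*$ are the exponents, and $U$ is the ground state for $q_*$.
We call $\lambda_*$ a \emph{bifurcation value} if one of the following holds.
\begin{itemize}
\item[(a)] The problem with $\lambda=\lambda_*$ has an infinite sequence of solutions, which concentrates.
\item[(b)] There are non-empty open intervals $I_n$ converging to $\lambda_*$ such that the problem has a solution $(u_{n,\lambda},v_{n,\lambda})$ for every $\lambda \in I_n$, and $(u_{n,\lambda_n},v_{n,\lambda_n})$ concentrates for any choice of $\lambda_n \in I_n$.
\end{itemize}
Solutions are always positive and of class $C^2$ up to the boundary.

\begin{theorem}\label{thm E}
Let $N \ge 3$ and let $\Omega \subset \R^N$ be a smooth bounded domain which is not contractible. Then system \eqref{system}--\eqref{critical} has arbitrarily large bifurcation values $q_*$.
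In particular, it is solvable in $\Omega$ for infinitely many pairs $(p,q)$ on the Sobolev hyperbola.
\end{theorem}

\begin{theorem}\label{thm L}
Let $\Omega$ be as in Theorem \ref{thm E}, and fix $(p,q)$ satisfying \eqref{critical} and $\min\{p,q\} \ne \frac{N}{N-2}$. Then system \eqref{system} on the domains $\Omega_t$ has arbitrarily small bifurcation values $t_*>0$.
\end{theorem}

If $p=q$, then $\int|\nabla(u-v)|^2=-\int(u^p-v^p)(u-v) \le 0$, so \eqref{system} reduces to \eqref{eq}. Hence we obtain the following consequence.

\begin{cor}\label{cor}
Every non-contractible smooth bounded domain has infinitely many linear images $\Omega_t$ on which the critical equation \eqref{eq} has a solution.
\end{cor}

\begin{remark}
Let us clarify the scope of these results.

\medskip \noindent (1) The non-existence theorem for star-shaped domains holds on the whole hyperbola, and its hypothesis is invariant under linear maps.
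Theorem \ref{thm E} and Corollary \ref{cor} show that a non-existence theorem with either feature can apply only to contractible domains.

\medskip \noindent (2) The theorems carry information even when $\Omega$ has homology, because they produce concentrating solutions. For instance, a priori $L^\infty$-bounds that are locally uniform along \eqref{critical} fail in every non-contractible domain.

\medskip \noindent (3) We do not prove solvability for a prescribed domain together with a prescribed pair $(p,q)$, and the bifurcation values depend on $\Omega$. So the question from \cite{BC, Br} in its original form is not settled here.
We also do not decide between (a) and (b). The restriction on $\min\{p,q\}$ in Theorem \ref{thm L} comes only from Lemma \ref{remainder}.
\end{remark}

Several earlier ideas enter the proof. That the interaction of sufficiently many bubbles outweighs the effect of the boundary is the key observation of \cite{BC}, and Proposition \ref{start} is a version of it for the system.
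For \eqref{eq}, Bahri, Li and Rey \cite{BLR} described the topology of the critical points at infinity through the least eigenvalue of a matrix of Green and Robin functions. Heuristically, our bifurcation values are the parameters for which zero is a critical value of that eigenvalue or of its analogue for \eqref{system}.
Our continuation argument is in the spirit of Conley's index theory \cite{Con}.
The extensions of \cite{BC} known to us, such as \cite{AC}, keep a homological hypothesis. Non-contractibility is not necessary for existence, as the examples of Ding \cite{Di} show.

\medskip \noindent \textbf{Structure of the paper and ideas of the proof.}
A deformation of a whole sublevel set cannot remember paths in $\Omega$, because bubbles lose their identity along the way. We therefore never leave a neighborhood of the sums of $k$ bubbles.
There the bubbles can be labeled, and their centers can be lifted to the universal cover of $\Omega$. This yields a relative homology class that is sensitive to the fundamental group.

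In Section \ref{sec pre}, we set up a dual variational problem on the space of probability densities, which is the same for all parameters, and describe its loss of compactness.

In Section \ref{sec app}, we construct the covering space and the homology class.

In Section \ref{sec ene}, we show that the class vanishes for the initial problem if $k$ is large, and that it does not vanish once $q$ is large or $t$ is small. The latter requires an exact lower bound for the energy. We derive it from the sharp Hardy-Littlewood-Sobolev (HLS) inequality without linearizing, so exponents $p \le 1$ cause no difficulty.

In Section \ref{sec cont}, we prove that only concentrating solutions can account for such a change. The theorems are deduced in Section \ref{sec comp}.

Appendices \ref{sec tech} and \ref{sec reg} contain auxiliary estimates and regularity results.

\medskip \noindent \textbf{Notations.}

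\medskip \noindent - $\Gamma$ is the fundamental solution of $-\Delta$. Functions on a domain are extended by zero, and $\|\cdot\|_a$ is the $L^a(\R^N)$-norm.

\medskip \noindent - $B$ is a ball centered at the origin that contains $\Omega$, and hence $\Omega_t$ for all $t \le 1$.

\medskip \noindent - We fix a closed inner and an open outer parallel set $K \subset \Omega \Subset \Omega'$, so close to $\Omega$ that the compact manifold $K$ is a deformation retract of both $\Omega$ and $\Omega'$. Their universal covers are $\wt K \subset \wt\Omega \subset \wt\Omega'$.

\medskip \noindent - Distances in $\R^N \times (0,\infty)$ are taken in the hyperbolic metric.

\medskip \noindent - $C$ and $c$ are positive constants which may change at each occurrence.

\medskip \noindent \textbf{Caution.} From now on, $(p,q)$ satisfies \eqref{critical} and $p \le q$, and $r=\frac{q+1}{q}$. Thus $p>\frac{2}{N-2}$, $pq>1$ and $\frac1r-\frac{1}{p+1}=\frac2N$.

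\section{Preliminaries}\label{sec pre}
\subsection{Two families of problems}
We treat together two families $(p_s,q_s,t_s)$, $s \in [0,1]$.
\begin{itemize}
\item[(E)] $t_s=1$, and $q_s$ increases linearly from a given $q_0 \ge \frac{N+2}{N-2}$ to $q_1>q_0$.
\item[(L)] $(p_s,q_s)=(p,q)$ is fixed with $p \ne \frac{N}{N-2}$, and $t_s$ decreases linearly from $1$ to $t_1 \in (0,1)$.
\end{itemize}
The end point $q_1$ or $t_1$ will be chosen in Section \ref{sec ene}. We often omit the index $s$ from $p$, $q$ and $r$. System \eqref{system} on $\Omega_{t_s}$ is equivalent to
\begin{equation}\label{Ps}
-L_su=v^p,\quad -L_sv=u^q \quad \textup{in } \Omega, \qquad u=v=0 \quad \textup{on } \pa\Omega,
\end{equation}
where $L_s=\pa_1^2+\dots+\pa_{N-1}^2+t_s^{-2}\pa_N^2$. Let $G_s$ be the inverse of $-L_s$ in $\Omega$ with the Dirichlet condition.

\subsection{Limit system}
We use the following known facts. The best constant $S$ in the HLS inequality $\|\Gamma*f\|_{p+1} \le S\|f\|_r$ is attained \cite{Lie}, and normalized maximizing sequences are precompact in $L^r(\R^N)$ up to translations and dilations \cite{Li}.
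The non-zero non-negative solutions of $u=\Gamma*v^p$, $v=\Gamma*u^q$ with $u \in L^{q+1}(\R^N)$ are smooth and radially decreasing about a point \cite[Theorem 1.1]{Ha}. They are unique up to translations and dilations, and
\begin{equation}\label{decay}
c(1+|x|)^{2-N} \le V(x) \le C(1+|x|)^{2-N}, \qquad U^q \in L^1(\R^N);
\end{equation}
see \cite{HV} and \cite[Section 2]{GHPY}.

We dilate $(U,V)$ so that half of the integral of $U^{q+1}$ comes from the unit ball. Using the ground state for $(p_s,q_s)$, set
\[M_s=\int_{\R^N}U^{q+1}(x',t_sx_N)\,\textup{d}x, \qquad \beta_s(x)=M_s^{-1}U^{q+1}(x',t_sx_N),\]
and $\beta_{s,\xi}=\mu^{-N}\beta_s((\cdot-x)/\mu)$ for $\xi=(x,\mu)$. The best HLS constant for the operator $L_s$ is $S_s=M_s^{-2/N}$.

\subsection{Functional setting}
Let $\mcp=\{\nu \in L^1(\Omega): \nu \ge 0,\ \int\nu=1\}$, with the $L^1$-distance. For $\nu,\omega \in \mcp$, define
\[J_s(\nu,\omega)=\frac{1}{S_s}\int_\Omega \omega^{\frac{p}{p+1}}\,G_s\big(\nu^{\frac{q}{q+1}}\big), \qquad
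F_s(\nu)=\max_{\omega \in \mcp}J_s(\nu,\omega)=\frac{\|G_s(\nu^{1/r})\|_{p+1}}{S_s} \in (0,1].\]
Our energy is $E_s=F_s^{-N/2} \ge 1$. It is unchanged by the passage from $\Omega$ to $\Omega_{t_s}$, so for a fixed $s$ we may always assume $L_s=\Delta$.

The maximum above is attained at the density $\omega_s(\nu)$ proportional to $v^{p+1}$, where $v=G_s(\nu^{1/r})$. Let $T_s\nu \in \mcp$ be the maximizer of $J_s(\cdot,\omega_s(\nu))$, which is proportional to $(G_s(v^p))^{q+1}$. The quantity
\[g_s(\nu)=\|T_s\nu-\nu\|_1\]
will replace the norm of the gradient. If $(u,v)$ is a positive solution of \eqref{Ps} and $\nu=u^{q+1}/\int u^{q+1}$, then $g_s(\nu)=0$ and $E_s(\nu)=M_s^{-1}\int u^{q+1}$.

\begin{lemma}\label{basic}
\textup{(1)} $M_s$ and $\beta_s \in L^1(\R^N)$ depend continuously on $s$.

\noindent \textup{(2)} $F_s(\nu)$ is uniformly continuous on $[0,1] \times \mcp$, and $T_s\nu$ is uniformly continuous on each subset where $E_s(\nu)$ is bounded.

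\noindent \textup{(3)} There is $c_0>0$ such that
\begin{equation}\label{descent}
E_s\big(\nu+h(T_s\nu-\nu)\big) \le E_s(\nu)-c_0\,h\,g_s(\nu)^2 \quad \textup{for all } s,h \in [0,1] \textup{ and } \nu \in \mcp.
\end{equation}
\end{lemma}
\begin{proof}
Write $a=\frac{q}{q+1}$, so that $\frac{p}{p+1}=1+\frac2N-a$. In case (E), $S_sJ_s(\nu,\omega)$ is a convex function of $a \in (\frac2N,1)$, being an integral of exponentials in $a$.
By the HLS inequality it is locally bounded, and hence locally Lipschitz, uniformly in $(\nu,\omega)$. The same is true with $\R^N$ in place of $\Omega$.
Thus $S_s$ is continuous, and if $s_n \to s$, then $\beta_{s_n}^{1/r}$ is a maximizing sequence for $S_s$. Compactness, uniqueness and our normalization give $\beta_{s_n} \to \beta_s$.

In case (L), (1) is clear, and $s \mapsto G_s$ is norm continuous as a map into the operators $L^r(\Omega) \to W^{2,r}(\Omega) \subset L^{p+1}(\Omega)$.
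Since $\|\nu^a-\bar\nu^a\|_{1/a} \le \|\nu-\bar\nu\|_1^a$, we see in both cases that $J_s(\nu,\omega)$ is uniformly continuous in all its variables. So is $F_s(\nu)$.

The inequality $ay+(1-a)z-y^az^{1-a} \ge \min\{a,1-a\}(\sqrt y-\sqrt z)^2$ gives $\int\nu^a\bar\nu^{1-a} \le 1-c\|\nu-\bar\nu\|_1^2$ for $\nu,\bar\nu \in \mcp$. Consequently, if $\bar\nu$ maximizes $J_s(\cdot,\omega)$, then
\begin{equation}\label{stab}
J_s(\nu,\omega) \le J_s(\bar\nu,\omega)\left(1-c\|\nu-\bar\nu\|_1^2\right) \quad \textup{for all } \nu \in \mcp,
\end{equation}
and likewise in the second variable. So the maximizers $\omega_s(\nu)$ and $T_s\nu$ are uniformly continuous as long as $F_s(\nu)$ stays away from zero.
Finally, \eqref{stab} and the concavity of $J_s(\cdot,\omega_s(\nu))$ yield $F_s(\nu+h(T_s\nu-\nu)) \ge F_s(\nu)(1+chg_s(\nu)^2)$, which implies \eqref{descent}.
\end{proof}

The next result is the analogue of Struwe's decomposition \cite{St}.

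\begin{proposition}\label{PS}
Suppose that $s_n \to s$, $E_{s_n}(\nu_n) \to E<\infty$ and $g_{s_n}(\nu_n) \to 0$. Then, along a subsequence,
\[\Big\|E\nu_n-M_s^{-1}u^{q_s+1}-\sum_{i=1}^j\beta_{s,\xi_{in}}\Big\|_1 \to 0.\]
Here $(u,v)$ is either zero or a positive solution of \eqref{Ps}, $j \ge 0$, $\xi_{in}=(x_{in},\mu_{in}) \in \Omega \times (0,\infty)$, $\mu_{in} \to 0$, and the mutual distances of $\xi_{1n},\dots,\xi_{jn}$ tend to infinity.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}, we may assume $s_n=s$ and $L_s=\Delta$, and drop the index $s$. Put $f_n=(ME(\nu_n)\nu_n)^{1/r}$, $v_n=Gf_n$ and $u_n=G(v_n^p)$. Then
\[\int f_nu_n=\int v_n^{p+1}=\int f_n^r=ME(\nu_n).\]
Since $u_n^{q+1}/\int u_n^{q+1}-\nu_n \to 0$ in $L^1$, it follows that $\int u_n^{q+1} \to ME$ and $\|f_n-u_n^q\|_r \to 0$.

The sequences $u_n$ and $v_n$ are bounded in $W_0^{1,p^*}(\Omega)$ and $W_0^{1,q^*}(\Omega)$, where $\frac{1}{p^*}=\frac{1}{q+1}+\frac1N$ and $\frac{1}{q^*}=\frac{1}{p+1}+\frac1N$.
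Solimini's profile decomposition \cite{So} states that, along a subsequence, a bounded sequence in $\dot W^{1,p^*}(\R^N)$ is the sum of at most countably many translated and dilated profiles and of a remainder that tends to zero in $L^{q+1}(\R^N)$.
The parameters $\xi_{in}$ of different profiles diverge from each other, and each profile is the weak limit of the correspondingly rescaled sequence.

Consider a non-zero profile of $u_n$. Either its parameters stay bounded, in which case we may take no rescaling at all, or $\mu_{in} \to 0$ and the rescaled domains converge to a half-space or to $\R^N$.
The rescaled pairs $(u_n,v_n)$ converge a.e.\ along a subsequence. Their limit is a non-negative weak solution of the system in the limit domain, with zero boundary values, and it lies in $L^{q+1} \times L^{p+1}$. It therefore satisfies Green's representation formula.
By Appendix \ref{sec reg}, it is classical and the half-space does not occur. In $\R^N$ it is a bubble, which contributes $M$ to $\int u_n^{q+1}$. So there are only finitely many profiles, and their mutual divergence gives the assertion.
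\end{proof}

\section{Approximate solutions and their homology class}\label{sec app}
In this section $k \ge 3$ is a fixed integer, and $\Omega$ is not contractible.

\subsection{Labeling the bubbles}
For $\nu \in \mcp$ and $\xi=(\xi_1,\dots,\xi_k)$ with $\xi_i=(x_i,\mu_i) \in \Omega \times (0,\infty)$, let
\[D_s(\nu,\xi)=\Big\|\nu-\frac1k\sum_i\beta_{s,\xi_i}\Big\|_1+\sum_i\mu_i+\sum_{i<j}\int_{\R^N}\min\{\beta_{s,\xi_i},\beta_{s,\xi_j}\}, \qquad D_s(\nu)=\inf_\xi D_s(\nu,\xi).\]
Both functions are $1$-Lipschitz in $\nu$, and continuous in $s$ uniformly in the other variables.

\begin{lemma}\label{label}
There is $\rho_0>0$ such that the following holds whenever $D_s(\nu,\xi),\,D_s(\nu,\xi')<\rho_0$. The mutual distances of the $\xi_i$ exceed $10$, each ball $B(x_i,10\mu_i)$ lies in $\Omega$, and after a unique permutation of $\xi'$, each $\xi_i'$ is at distance less than $1$ from $\xi_i$.
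\end{lemma}
\begin{proof}
Consider sequences along which both quantities tend to zero and $s$ converges. As $\beta_s>0$, the mutual distances of the $\xi_i$ tend to infinity, and so do those of the $\xi_i'$.
Since $\mu_i \to 0$, $\int_{\R^N \setminus \Omega}\beta_{s,\xi_i} \to 0$ and $\pa\Omega$ is smooth, we also have $\operatorname{dist}(x_i,\pa\Omega)/\mu_i \to \infty$.

Now rescale so that $\xi_i=(0,1)$. A density $\beta_{s,\zeta}$ with $\zeta$ diverging tends to zero locally in measure. Hence $\sum_j\beta_{s,\xi_j'} \to \beta_s$ locally in measure. Along a subsequence, exactly one $\xi_j'$ then stays bounded, and it converges to $(0,1)$.
\end{proof}

Let $\mcu=\{(s,\nu): D_s(\nu)<\rho_0\}$. We call $\xi$ a \emph{labeling} of $(s,\nu)$ if $D_s(\nu,\xi)<\rho_0$, and identify two labelings when the permutation in Lemma \ref{label} is trivial. The triples $(s,\nu,[\xi])$ form a $k!$-sheeted covering space $\widehat\mcu$ of $\mcu$.
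Equivalent labelings satisfy $|x_i-x_i'|<2\mu_i$. So a partition of unity provides a continuous map $y=(y_1,\dots,y_k):\widehat\mcu \to \Omega^k$ such that
\begin{equation}\label{center}
|y_i(s,\nu,[\xi])-x_i|<2\mu_i \quad \textup{for every representative } \xi.
\end{equation}
Let $\wt\mcu$ be the pull-back of the covering $\wt\Omega^k \to \Omega^k$ by $y$. It is a covering space of $\mcu$ and carries a map $\wt y:\wt\mcu \to \wt\Omega^k$. Every homotopy in $\mcu$ lifts to $\wt\mcu$, including those that only change $s$.

For $0<\rho \le \rho_0$ and $\delta>0$, set
\[X_s(\rho,\delta)=\{\nu \in \mcp: D_s(\nu)<\rho,\ E_s(\nu)<k+\delta\}.\]
Write $\wt X_s(\rho,\delta)$ for the preimage of $\{s\} \times X_s(\rho,\delta)$ in $\wt\mcu$, and define
\[\mathcal{H}_s(\rho,\delta)=H_*\big(\wt X_s(\rho,\delta),\ \wt X_s(\rho,\delta) \cap \{E_s<k\}\big).\]
Homology is singular, with coefficients in the field given by the next lemma.

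\subsection{Configurations in the universal cover}
Let $\wt\Delta$ denote the set of points of $(\wt\Omega')^k$, or of $\wt K^k$, two of whose components have the same projection to $\Omega'$.

\begin{lemma}\label{topology}
There are a field $\F$ and a class $\mathfrak{a} \in H_*(\wt K^k,\wt\Delta;\F)$ whose image in $H_*((\wt\Omega')^k,\wt\Delta;\F)$ is not zero.
\end{lemma}
\begin{proof}
A retraction $\Omega' \to K$ lifts to a retraction of the pairs. It therefore suffices to prove that $H_*(\wt K^k,\wt\Delta;\F) \ne 0$.

\medskip \noindent \textit{Case 1: $\pi_1(K) \ne 1$.} Let $\F$ be any field. The set $\wt\Delta$ is the union of the sets $\{\wt x_i=g\wt x_j\}$, with $i \ne j$ and $g \in \pi_1(K)$. Let $\mcl$ be the family of their non-empty intersections, ordered by inclusion, and let $|\mcl|$ be its order complex.
Each $\Lambda \in \mcl$ determines a partition of $\{1,\dots,k\}$ into at most $k-1$ blocks. Because $\pi_1(K)$ acts freely, a strictly smaller member of $\mcl$ has strictly fewer blocks. Hence $\dim|\mcl| \le k-2$.

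Triangulate $K^k$ so that the diagonals are subcomplexes, and lift the triangulation. Sending a simplex of $\wt\Delta$ to the smallest member of $\mcl$ containing it defines a simplicial map $\phi$ from the barycentric subdivision of $\wt\Delta$ to $|\mcl|$.
It maps each $\Lambda \in \mcl$ into the cone $C(\Lambda)$ spanned by $\{\Lambda' \in \mcl: \Lambda' \subset \Lambda\}$.

Choose $g \ne 1$ and a path $\ga:[0,1] \to \wt K$ with $\ga(1)=g\ga(0)$. On the $(k-1)$-simplex $\Sigma=\{0=\theta_1 \le \theta_2 \le \dots \le \theta_k \le 1\}$, put $e(\theta)=(\ga(\theta_1),\dots,\ga(\theta_k))$. The $k$ facets of $\Sigma$ are mapped into
\[\Lambda_i=\{\wt x_i=\wt x_{i+1}\} \quad (1 \le i<k), \qquad \Lambda_k=\{\wt x_k=g\wt x_1\},\]
respectively. Since $g \ne 1$, the vertex opposite to the $i$-th facet is not mapped into $\Lambda_i$.
Thus the sets $\Lambda_I=\bigcap_{i \in I}\Lambda_i$, $\emptyset \ne I \subsetneq \{1,\dots,k\}$, are distinct members of $\mcl$, and $I \mapsto \Lambda_I$ embeds the barycentric subdivision of $\pa\Sigma$ in $|\mcl|$.
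This embedding is homotopic to $\phi \circ e$, because both maps send the face indexed by $I$ into the contractible set $C(\Lambda_I)$.
An embedded $(k-2)$-sphere does not bound in a complex of dimension $k-2$. So $e(\pa\Sigma)$ does not bound in $\wt\Delta$, and $e$ defines a non-zero relative class.

\medskip \noindent \textit{Case 2: $\pi_1(K)=1$.} Now $\wt K=K$. By the theorems of Hurewicz and Whitehead, $K$ has non-zero reduced homology over some field $\F$. Let $n \ge 2$ be the top degree in which it does. Then $H_{kn}(K^k) \ne 0$.

We claim that a finite union of partial diagonals, each with at most $m$ blocks, has no homology above degree $mn$. This is clear for one partial diagonal. When we add another one that is not contained in the previous ones, it meets them in a union of partial diagonals with at most $m-1$ blocks.
The claim thus follows from the Mayer-Vietoris sequence and induction. Hence $H_{kn}(\wt\Delta)=0$, and $H_{kn}(K^k)$ injects into $H_{kn}(K^k,\wt\Delta)$.
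\end{proof}

\subsection{The approximate solutions}
Let $\Pi=\{\tau \in \R^k: \sum_i\tau_i=0\}$ and $\gap(x)=\min_{i \ne j}|x_i-x_j|$. We write $x \in K^k$ for the projection of $\wt x \in \wt K^k$. For $R \ge 2k$ and $\mu>0$, put
\[\mcz_{R,\mu}=\left\{(\wt x,\tau) \in \wt K^k \times \Pi: \gap(x)>R\mu,\ |\tau|<R^{-1}\right\}.\]
On this set, let $\Phi_s(\wt x,\tau) \in \mcp$ be the normalized restriction to $\Omega$ of $\sum_i(\frac1k+\tau_i)\beta_{s,(x_i,\mu)}$.

When $L_s=\Delta$, we abbreviate $(U_i,V_i)=(U_{x_i,\mu},V_{x_i,\mu})$ and $a_i=(1+k\tau_i)^{1/r} \in [\frac12,2]$. The function $f=(kM\Phi_s)^{1/r}$ then satisfies
\begin{equation}\label{normalize}
f^r \ge \sum_i(a_iU_i^q)^r \ \textup{ in } \Omega, \qquad \left(\frac{k}{E_s(\Phi_s)}\right)^{\frac{2(p+1)}{N}}=\frac{1}{kM}\int_\Omega(Gf)^{p+1}.
\end{equation}
Moreover, $\sum_ia_i^r=k$ and $p+1>r$, so $\sum_ia_i^{p+1} \ge k$, with equality only for $\tau=0$.

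\begin{lemma}\label{model}
Given $\rho \in (0,\rho_0]$, let $R$ be large enough, and let $R'>R$. There is $\delta_1>0$ such that, for each $\delta>0$, all sufficiently small $\mu$ and all $s \in [0,1]$,
\[D_s\big(\Phi_s,((x_i,\mu))_i\big)<\rho \ \textup{ and } \ E_s(\Phi_s)<k+\delta \ \textup{ on } \mcz_{R,\mu}, \qquad E_s(\Phi_s)<k-\delta_1 \ \textup{ on } \mcz_{R,\mu} \setminus \mcz_{R',\mu}.\]
\end{lemma}
\begin{proof}
The first inequality follows from the compactness of $\{\beta_s\}$ in $L^1(\R^N)$. By Lemma \ref{basic}, $F_s(\Phi_s)$ is continuous in $s$, uniformly in $(\wt x,\tau)$ and in small $\mu$. So it is enough to prove the other two for a fixed $s$, with $L_s=\Delta$.

Minkowski's inequality gives $(Gf)^r \ge \sum_i(a_iG(U_i^q))^r$. As $\mu \to 0$, we have $\|G(U_i^q)-V_i\|_{p+1} \to 0$ uniformly for $x_i \in K$. Therefore
\[\int_\Omega(Gf)^{p+1} \ge \int_{\R^N}\Big(\sum_ia_i^rV_i^r\Big)^{\frac{p+1}{r}}-o(1) \ge M\sum_ia_i^{p+1}+c\max_{i \ne j}\int_{\R^N}\min\{V_i,V_j\}^{p+1}-o(1).\]
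The right-hand side is at least $kM-o(1)$. If $|\tau| \ge 1/R'$ or $\gap(x) \le R'\mu$, it is at least $kM+c(R')-o(1)$ with $c(R')>0$. Now use \eqref{normalize}.
\end{proof}

The labeling $((x_i,\mu))_i$ lifts $\Phi_s$ to $\widehat\mcu$. Lifting the segments from $x_i$ to $y_i$, with initial points $\wt x_i$, then lifts it to $\wt\mcu$. We keep the name $\Phi_s$ for this lift.

Let $[\Pi]$ generate $H_{k-1}(\Pi,\Pi \setminus \{0\})$. By excision, $\mathfrak{a} \times [\Pi]$ determines a class in $H_*(\mcz_{R,\mu},\mcz_{R,\mu} \setminus \mcz_{R',\mu})$.
Explicitly, we map $\mathfrak a$ into the homology of $(\wt K^k,\{\gap \le R'\mu\})$, excise $\{\gap \le R\mu\}$, and multiply by a disc in $\Pi$ of radius between $1/R'$ and $1/R$. Applying $\Phi_s$, we obtain
\[z_s(\rho,\delta) \in \mathcal{H}_s(\rho,\delta).\]
This class does not depend on the choices in Lemma \ref{model}. Indeed, independence of $R$ and $R'$ is the naturality of excision, and a small change of $\mu$ amounts to a homotopy of $\Phi_s$ together with a small change of $R$ and $R'$.
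In particular, the classes are compatible with the inclusions obtained by increasing $\rho$ and $\delta$.

We say that the parameter $s$ is \emph{null} if $z_s(\rho,\delta)=0$ for all $\rho \in (0,\rho_0]$ and $\delta>0$.

\section{Estimates for the energy}\label{sec ene}
\subsection{The initial problem}
\begin{proposition}\label{start}
There is $k \ge 3$, depending only on $\Omega$, $K$ and $(p_0,q_0)$, such that $E_0(\Phi_0)<k$ on $\mcz_{R,\mu}$ for all large $R$ and all $\mu$. For this $k$, the parameter $s=0$ is null.
\end{proposition}
\begin{proof}
In this proof, constants are independent of $k$, $R$, $\mu$ and $(\wt x,\tau)$. Fix $\ell_0>0$ such that the closed $\ell_0$-neighborhood $K_0$ of $K$ lies in $\Omega$. For $k$ large, $\ell:=\gap(x)/2 \le \ell_0$ for all $x \in K^k$. Put $L=\ell/\mu>R/2$ and
\[m=\mu^{\frac{N}{q+1}}, \qquad f_i=U_i^q\mone_{B(x_i,\ell)}, \qquad W_i=\Gamma*f_i, \qquad v_i=Gf_i.\]
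The $f_i$ have disjoint supports, so $f \ge \sum_ia_if_i$. By \eqref{normalize}, it suffices to show that
\begin{equation}\label{goal}
\int_\Omega\Big(\sum_ia_iv_i\Big)^{p+1}>M\sum_ia_i^{p+1}.
\end{equation}
By \eqref{decay}, $V_i$ is comparable to $m(\mu+|\cdot-x_i|)^{2-N}$, and $\|f_i\|_1 \le Cm$. Green's function is comparable to $\Gamma$ on $K_0 \times K_0$, and its regular part is bounded on $\Omega \times K_0$. Hence
\begin{equation}\label{vi}
W_i-Cm \le v_i \le W_i \le V_i \ \textup{ in } \Omega, \qquad v_i \ge cV_i \ge cm \ \textup{ in } K_0.
\end{equation}
We shall measure all terms by the two quantities
\[Q=m\int_{B(x_i,\ell_0)}V_i^p, \qquad I(L)=L^{2-N}\int_{B(0,L)}V^p.\]
Observe that $m^{p+1}+m\int_\Omega V_i^p \le CQ$.

We first bound the loss of each bubble. By convexity and $\Gamma*V_i^p=U_i$,
\[\int_{\R^N}W_i^{p+1} \ge M-(p+1)\int_{\R^N}V_i^p(V_i-W_i)=M-(p+1)\int_{\{|y|>L\}}U^{q+1}.\]
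Newton's theorem and \eqref{decay} give $U \le CI(L)$ on $\{|y| \ge L\}$. As $U^q \in L^1(\R^N)$, the last integral is at most $\ep_RI(L)$, where $\ep_R \to 0$ as $R \to \infty$. Using \eqref{vi} and $\int_{\R^N \setminus \Omega}V_i^{p+1} \le Cm^{p+1}$, we get
\begin{equation}\label{loss}
\int_\Omega v_i^{p+1} \ge M-CQ-C\ep_RI(L).
\end{equation}

We next bound the interaction
\[\mathcal{I}:=\int_\Omega\bigg[\Big(\sum_ia_iv_i\Big)^{p+1}-\sum_i(a_iv_i)^{p+1}\bigg]=\sum_i\int_\Omega a_iv_i\bigg[\Big(\sum_ja_jv_j\Big)^p-(a_iv_i)^p\bigg],\]
in which every integrand is non-negative. With $\vartheta=\min\{p,1\}$, concavity gives
\begin{equation}\label{ele}
z\left[(z+Aw)^p-z^p\right] \ge \big((1+A)^\vartheta-1\big)wz^p \quad \textup{for } z \ge w>0 \textup{ and } A>0.
\end{equation}
Apply this on each ball $B(x_i,\ell_0)$, with $z=a_iv_i$, $w=cm$ and $A=k-1$. The result is $\mathcal{I} \ge ck(k^\vartheta-1)Q$.
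Alternatively, choose $i,j$ with $|x_i-x_j|=2\ell$, and apply \eqref{ele} on $B(x_i,\ell)$, with $w=cm\ell^{2-N}$ and $A=1$. This gives
\[\mathcal{I} \ge cm\ell^{2-N}\int_{B(x_i,\ell)}V_i^p=cI(L).\]
By \eqref{loss} and the mean of these two bounds, the difference of the two sides of \eqref{goal} is at least
\[k\big(c(k^\vartheta-1)-C\big)Q+(c-Ck\ep_R)I(L).\]
This is positive if we choose first $k$ and then $R$ large.
\end{proof}

We fix this value of $k$ for the rest of the paper.

\subsection{The final problem}
We measure the separation of bubbles by a pseudo-metric $\sd$ on $\Omega$. In case (E), $\sd(x,y)=|x-y|$. In case (L), $\sd(x,y)$ is the infimum, over all paths from $x$ to $y$ in $\Omega$, of the diameter of the projection of the path to $\R^{N-1} \times \{0\}$.
We carry $\sd$ over to $\Omega_t$ by the map $(x',x_N) \mapsto (x',tx_N)$. Since $\Omega$ is smooth, $\sd(x,y) \le C|x-y|$ in $\Omega$. By Lemma \ref{thin} (1) in case (L), and trivially in case (E), we can fix $\sigma>0$ such that
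\begin{equation}\label{hull}
\textup{every subset of $\Omega$ of $\sd$-diameter at most $2k\sigma$ has its convex hull in $\Omega'$.}
\end{equation}

In this subsection $(p,q)=(p_1,q_1)$. Let $\kappa=(N-2)\max\{1,p\}$. For $y \in \Omega^k$ and $\nu \in \mcp$, define
\[\zeta_i=\min\left\{1,\left(8\sigma^{-1}\sd(\cdot,y_i)-1\right)_+\right\}, \qquad \chi_i=1-\zeta_i^{\kappa(q+1)}, \qquad w_i(\nu,y)=\int_\Omega\chi_i^r\nu.\]
Thus $\chi_i=1$ where $\sd(\cdot,y_i) \le \sigma/8$, and $\chi_i=0$ where $\sd(\cdot,y_i) \ge \sigma/4$.

\begin{proposition}\label{end}
Let $q_1$ be large enough in case (E), and let $t_1$ be small enough in case (L). Then there is $\rho_1 \in (0,\rho_0]$ with the following property. Let $D_1(\nu)<\rho_1$ and $y=y(1,\nu,[\xi])$. If
\[\sd(y_i,y_j) \ge \sigma \ \textup{ for all } i \ne j \qquad \textup{and} \qquad w_1(\nu,y)=\dots=w_k(\nu,y),\]
then $E_1(\nu) \ge k$.
\end{proposition}
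\begin{proof}
We work in $\Omega_t$, $t=t_1$, so that the operator is $\Delta$. Set $\zeta=\min_i\zeta_i$ and
\[f=\nu^{1/r}, \qquad f_i=\chi_if, \qquad f_0=\zeta^{\kappa(q+1)}f, \qquad m=\sum_{i=1}^k\|f_i\|_1, \qquad b=\int\zeta^{\kappa(q+1)}\nu.\]
The $\chi_i$ have disjoint supports, so $f=f_0+f_1+\dots+f_k$. By \eqref{center}, the numbers $\int_{\{\zeta>0\}}\nu$, $b$ and $m$ tend to zero with $\rho_1$. Since the $w_i$ are equal and $\chi_i^r \le \chi_i$, we may assume
\begin{equation}\label{mass}
\frac{1}{2k} \le \|f_i\|_r^r=w_i \le \frac{1-b}{k} \quad \textup{for } i=1,\dots,k.
\end{equation}
Let $\theta=\min\{p,\frac{q+1}{p+1}\}$, and note that $\theta q>1$.

\medskip \noindent \textit{Step 1: the main part.} Let $\ep$ be the supremum of Green's function of $\Omega_t$ over the pairs of points at $\sd$-distance at least $\sigma/4$.
At any point, all but at most one of the functions $Gf_i$, $1 \le i \le k$, are bounded by $\ep\|f_i\|_1$. Hence \eqref{interp} gives
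\[\int\Big(\sum_{i=1}^kGf_i\Big)^{p+1} \le \sum_{i=1}^k\int(Gf_i)^{p+1}+C_1(\ep+\ep^{p+1})m^{1+\theta}.\]
Here $C_1$ is independent of $t$ and stays bounded as $p \downarrow \frac{2}{N-2}$. By \eqref{rem ineq}, \eqref{mass} and $\sum_i\|f_i\|_1^{1+\theta} \ge k^{-\theta}m^{1+\theta}$, it follows that
\begin{equation}\label{step1}
\int\Big(\sum_{i=1}^kGf_i\Big)^{p+1} \le S^{p+1}k^{1-\frac{p+1}{r}}(1-b)-c_1m^{1+\theta}, \qquad c_1:=(2k)^{-p}A_p-C_1(\ep+\ep^{p+1}).
\end{equation}
In case (E), $\ep$ is fixed and $A_p \to \infty$ as $q_1 \to \infty$. In case (L), $A_p$ is fixed and $\ep \to 0$ as $t_1 \to 0$, by Lemma \ref{thin} (2). We fix $q_1$ or $t_1$ so that $c_1>0$.
From now on constants may depend on this choice, and $o(1)$ refers to $\rho_1 \to 0$.

\medskip \noindent \textit{Step 2: the tail.} Let $v=Gf$ and $u=G(v^p)$. By convexity and H\"older's inequality,
\begin{equation}\label{step2}
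\int v^{p+1}-\int\Big(\sum_{i=1}^kGf_i\Big)^{p+1} \le (p+1)\int f_0u \le (p+1)\,b^{1/r}\|\zeta^\kappa u\|_{q+1}.
\end{equation}
The function $\zeta$ is Lipschitz, so $\zeta^\alpha(x) \le C\zeta^\alpha(z)+C|x-z|^\alpha$ for each $\alpha>0$. Since both $\kappa$ and $\kappa/p$ are at least $N-2$, we deduce that
\[\zeta^\kappa u \le C\,\Gamma*(\zeta^\kappa v^p)+C\|v^p\|_1, \qquad \zeta^{\kappa/p}v \le C\,\Gamma*(\zeta^{\kappa/p}f)+C\|f\|_1 \qquad \textup{in } \Omega_t.\]
The HLS inequality and \eqref{interp} now give $\|\zeta^\kappa u\|_{q+1} \le C\|\zeta^{\kappa/p}f\|_r^p+C\|f\|_1^\theta$. By H\"older's inequality,
\[\|\zeta^{\kappa/p}f\|_r^{p(q+1)}=\Big(\int\zeta^{\frac{\kappa(q+1)}{pq}}\nu\Big)^{pq} \le b\,\Big(\int_{\{\zeta>0\}}\nu\Big)^{pq-1}=o(1)\,b, \qquad \|f\|_1 \le m+Cb^{1/r}.\]
So the right-hand side of \eqref{step2} is at most
\[o(1)\,b+Cb^{\frac{1+\theta}{r}}+Cb^{\frac1r}m^\theta=o(1)\big(b+m^{1+\theta}\big).\]
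In the last step we used Young's inequality and $\theta q>1$, which is equivalent both to $1+\theta>r$ and to $\theta(q+1)>1+\theta$.

Adding this to \eqref{step1}, we find $\int v^{p+1} \le S^{p+1}k^{1-(p+1)/r}$ for $\rho_1$ small. That is, $F_1(\nu) \le k^{-2/N}$.
\end{proof}

This fixes the family (E) or (L).

\begin{cor}\label{not null}
The parameter $s=1$ is not null.
\end{cor}
\begin{proof}
We first turn closeness into coincidence. For $y \in \Omega^k$ and $h>0$, join $i$ to $j$ if $\sd(y_i,y_j)<h$. Let $b_i(y,h)$ be the mean of the points $y_j$ over the connected component of $i$ in this graph, and put
\[\alpha_i(y)=\frac1\sigma\int_\sigma^{2\sigma}b_i(y,h)\,\textup{d}h.\]
The map $\alpha=(\alpha_i)_i$ is continuous, and $\alpha_i(y)=\alpha_j(y)$ whenever $\sd(y_i,y_j)<\sigma$. By \eqref{hull}, the segment from $y_i$ to $\alpha_i(y)$ lies in $\Omega'$.
Lifting these segments, we get a map $\wt\alpha:\wt\Omega^k \to (\wt\Omega')^k$ that is homotopic to the inclusion through maps preserving $\wt\Delta$.

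Let $\bar w$ be the orthogonal projection of $(w_i(\nu,y))_i$ to $\Pi$. By Proposition \ref{end}, the map $\Psi=(\wt\alpha(\wt y),\bar w)$ induces a homomorphism
\[\Psi_*:\mathcal{H}_1(\rho_1,1) \to H_*\big(((\wt\Omega')^k,\wt\Delta) \times (\Pi,\Pi \setminus \{0\})\big).\]
We claim that, for $\mu$ small, $\Psi \circ \Phi_1$ is homotopic as a map of pairs to $(\wt x,\tau) \mapsto (\wt\alpha(\wt x),\tau)$. To see this, first move each $y_i$ along a segment to $x_i$, in both components of $\Psi$, and then move $\bar w$ linearly to $\tau$.
If $\gap(x) \le R'\mu$, the first component stays in $\wt\Delta$. If $|\tau| \ge 1/R'$ and at some stage the first component is not in $\wt\Delta$, then the current centers are $\sigma$-separated. In that case $w_i=\frac1k+\tau_i+o(1)$ as $\mu \to 0$, so the second component is not zero. This proves the claim.

Therefore $\Psi_*z_1(\rho_1,1)=\mathfrak{a} \times [\Pi]$, which is non-zero by Lemma \ref{topology} and the K\"unneth formula.
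\end{proof}

\section{Continuation process}\label{sec cont}
\subsection{Deformation near infinity}
Let $0<\rho \le \rho_0/3$ and $\ga>0$. We consider two conditions on a parameter $s$.
\begin{itemize}
\item[(A)] $g_s \ge \ga$ on $\{\rho/2 \le D_s \le 2\rho,\ |E_s-k| \le 1/2\}$.
\item[(B)] If $D_s(\nu_n) \le 2\rho$, $|E_s(\nu_n)-k| \le 1/2$ and $g_s(\nu_n) \to 0$, then $D_s(\nu_n) \to 0$ and $E_s(\nu_n) \to k$.
\end{itemize}

\begin{lemma}\label{deform}
Assume \textup{(A)} and \textup{(B)}, and let $0<\delta \le \min\{c_0\ga\rho/16,1/4\}$.

\noindent \textup{(1)} Every compact subset of $\{D_s<\rho/2,\ E_s<k\}$ can be deformed inside $\{D_s<\rho\}$ into $\{E_s<k-\delta/2\}$, so that the energy of each point never exceeds its initial value.

\noindent \textup{(2)} If $z_s(3\rho/2,\delta)=0$, then $s$ is null.
\end{lemma}
\begin{proof}
We omit $s$. Let $\psi:\R \to [0,1]$ be continuous and zero on $(-\infty,k-\delta]$, and let $0<h \le \min\{1,\rho/16\}$. Iterate the continuous map
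\[\nu \mapsto \nu+h\,\psi(E(\nu))\,(T\nu-\nu)\]
and join consecutive iterates by segments. Any fixed number of steps gives a homotopy. By \eqref{descent}, the energy along a step does not exceed its value at the beginning of the step. Each step has length at most $\rho/8$.

Consider an orbit starting below the level $k+\delta$. By (A) and \eqref{descent}, a step that starts in $\{\rho/2 \le D \le 2\rho\}$ lowers the energy by at least $c_0\ga$ times its length.
Every step of positive length ends above the level $k-\delta$, except possibly the last one. So the steps starting in this shell have total length at most $2\delta/(c_0\ga)+\rho/8 \le \rho/4$. As $D$ is $1$-Lipschitz, we conclude that
\begin{equation}\label{confine}
\begin{aligned}
&\textup{orbits starting in $\{D<3\rho/2,\ E<k+\delta\}$ stay in $\{D<2\rho\}$,}\\
&\textup{orbits starting in $\{D \le \rho/2,\ E<k+\delta\}$ stay in $\{D<\rho\}$.}
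\end{aligned}
\end{equation}

To prove (1), take $\psi=1$ on $[k-\delta/2,\infty)$. On the given compact set, $E \le k-\delta_0$ for some $\delta_0>0$. By (B), $g$ has a positive lower bound on $\{D \le 2\rho,\ k-1/2 \le E \le k-\delta_0\}$. Thus finitely many steps suffice.

To prove (2), let $\rho' \le \rho$ and $\delta' \le \delta$. By (B), there is $\ga'>0$ such that $g \ge \ga'$ on $\{\rho'/2 \le D \le 2\rho,\ |E-k| \le 1/2\}$. We must show that $z(\rho',\delta')=0$, and for this we may assume $\delta' \le c_0\ga'\rho'/16$.
Take $h=\min\{1,\rho'/16\}$, and let $\psi$ be $1$ on $[k,\infty)$ and $0$ on $(-\infty,k-\delta']$. Then \eqref{confine} holds both for $(\rho,\delta)$ and for $(\rho',\delta')$.

By (B), all orbits starting in $X(3\rho/2,\delta)$ lie below the level $k+\delta'$ after a fixed number of steps. Within a fixed number of further steps, each of them either drops below $k$ or enters $\{D \le \rho'/2\}$. In the second event it remains in $X(\rho',\delta')$.
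With $W=\{D<2\rho,\ E<k\}$, the lifted homotopy thus ends in a map of pairs
\[\big(\wt X(3\rho/2,\delta),\ \wt X(3\rho/2,\delta) \cap \{E<k\}\big) \to \big(\wt X(\rho',\delta') \cup \wt W,\ \wt W\big).\]
By excision, the homology of the second pair is $\mathcal{H}(\rho',\delta')$. By \eqref{confine}, the restriction of this map to $\wt X(\rho'/2,\delta')$ is homotopic to the inclusion as a map of pairs.
Since $z(3\rho/2,\delta)$ is the image of $z(\rho'/2,\delta')$, it is sent to $z(\rho',\delta')$. Hence the latter class vanishes.
\end{proof}

\subsection{Change of the parameter}
For $\eta>0$, let $\mcs_\eta$ be the set of all $s \in [0,1]$ for which \eqref{Ps} has a positive solution with
\begin{equation}\label{eta}
\int_\Omega u^{q+1} \le (k+1)M_s, \qquad \int_{\Omega \setminus \bigcup_{i=1}^kB(x_i,\eta)}u^{q+1} \le \eta \quad \textup{for some } x_1,\dots,x_k \in \overline\Omega.
\end{equation}
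These sets shrink as $\eta$ decreases.

\begin{proposition}\label{local}
Let $s_* \notin \mcs_\eta$. Then $s_*$ has a neighborhood in which each $s \notin \mcs_\eta$ is null if and only if $s_*$ is null.
\end{proposition}
\begin{proof}
A density with $D_s(\nu) \le 2\rho$ has mass $o(1)$, as $\rho \to 0$, outside $k$ balls of radius $\sqrt\rho$. So we can fix $\rho \le \rho_0/3$ with the following property: if $D_{s_n}(\nu_n) \le 2\rho$ and $|E-k| \le 1/2$ in Proposition \ref{PS}, then the function $u$ there satisfies \eqref{eta}.
If the limit parameter is not in $\mcs_\eta$, this forces $u=0$. Then $E=j=k$ and $D_{s_n}(\nu_n) \to 0$.

It follows that (B) holds for every $s \notin \mcs_\eta$, and that (A) holds with one $\ga>0$ for all $s$ near $s_*$. Fix $\delta$ as in Lemma \ref{deform}.
Choose $R$, $R'$, $\mu$ and $\delta_1 \le \delta/2$ by Lemma \ref{model} for the pair $(\rho/4,\delta/4)$. Let $Z$ be a relative cycle in $\mcz_{R,\mu}$ such that $\Phi_sZ$ represents $z_s(\rho/4,\delta/4)$ for all $s$.
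Restrict $s$ to an interval around $s_*$ on which (A) holds, $D_s$ oscillates by less than $\rho/4$, and $E_s$ oscillates by less than $\delta_1/2$ wherever it takes a value below $k+1$.

We move chains between the fibers of $\wt\mcu$ over these parameters by lifting the paths $s \mapsto (s,\nu)$. By varying the index of $\Phi$, we see that $\Phi_sZ$ and $\Phi_{s_*}Z$ define the same class in $\mathcal{H}_s(3\rho/2,\delta)$, and also in $\mathcal{H}_{s_*}(3\rho/2,\delta)$.

Suppose that $s_*$ is null. Then $\Phi_{s_*}Z=\pa Y+Y_-$ for some chains in $\wt X_{s_*}(\rho/4,\delta/4)$, with $E_{s_*}<k$ on $Y_-$. Chains have compact support, so $E_s<k$ on $Y_-$ for all $s$ in a smaller neighborhood of $s_*$.
For such $s$ we have $z_s(3\rho/2,\delta)=0$. If also $s \notin \mcs_\eta$, then $s$ is null by Lemma \ref{deform} (2).

Conversely, suppose that $s \notin \mcs_\eta$ is null, and write $\Phi_sZ=\pa Y+Y_-$ in $\wt X_s(\rho/4,\delta/4)$, with $E_s<k$ on $Y_-$. Apply the lift of the deformation in Lemma \ref{deform} (1) to $Y_-$.
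The track of $\pa Y_-=\Phi_s\pa Z$ stays below the level $k-\delta_1$. We therefore obtain $\Phi_sZ=\pa Y'+Y_-'$ with chains in $\wt X_s(\rho,\delta/4)$ and $E_s<k-\delta_1$ on $Y_-'$.
These chains lie in $\wt X_{s_*}(3\rho/2,\delta)$, and $E_{s_*}<k$ on $Y_-'$. So $z_{s_*}(3\rho/2,\delta)=0$, and $s_*$ is null by Lemma \ref{deform} (2).
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm E} and \ref{thm L}}\label{sec comp}
We claim that either $\bigcap_{\eta>0}\mcs_\eta \ne \emptyset$, or every $\mcs_\eta$ has non-empty interior.

Suppose that both statements fail. Then $\mathcal{G}=[0,1] \setminus \mcs_{\eta_0}$ is dense for some $\eta_0>0$, and each $s_* \in [0,1]$ lies outside $\mcs_\eta$ for some $\eta \le \eta_0$.
By Proposition \ref{local}, each $s_*$ has an open neighborhood $O(s_*)$ such that the points of $\mathcal{G} \cap O(s_*)$ are null exactly when $s_*$ is.
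If $s \in O(s_*)$, then $O(s) \cap O(s_*)$ contains a point of $\mathcal{G}$, so $s$ is null exactly when $s_*$ is. The set of null parameters is thus open and closed in $[0,1]$.
But it contains $0$ by Proposition \ref{start}, and it does not contain $1$ by Corollary \ref{not null}. This contradiction proves the claim.

Next, any sequence of solutions with convergent parameters that satisfies \eqref{eta} with $\eta=\eta_n \to 0$ concentrates. Indeed, Proposition \ref{PS} applies to the normalized densities. Condition \eqref{eta} forces $u=0$ there, and $j=E \ge 1$. This is \eqref{concentrate}.

If some $s_*$ belongs to all the sets $\mcs_\eta$, we obtain alternative (a). Otherwise, choose an open interval $I_n \subset \mcs_{1/n}$ of length at most $1/n$. Along a subsequence these intervals converge to a point, and we obtain alternative (b).

For the family (E), this produces a bifurcation value $q_* \ge q_0$. Since $q_0$ is arbitrary, Theorem \ref{thm E} follows. For the family (L), it produces a bifurcation value $t_* \in (0,1]$. Applying this to the non-contractible domain $\Omega_{t_0}$, with $t_0>0$ arbitrary, we obtain Theorem \ref{thm L}. \qed

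\appendix
\section{Technical computations}\label{sec tech}
The first lemma contains an HLS inequality with a remainder term, of the type found by Brezis and Lieb \cite{BL} for the Sobolev inequality.

\begin{lemma}\label{remainder}
Let $p \ne \frac{N}{N-2}$ and $\theta=\min\{p,\frac{q+1}{p+1}\}$. Let $G$ be the Dirichlet Green operator of $-\Delta$ in a smooth domain contained in $B$, and let $f \ge 0$ be supported in that domain. Then
\begin{align}
\int(Gf)^p &\le C\|f\|_r^{p-\theta}\|f\|_1^\theta, \label{interp}\\
\int(Gf)^{p+1} &\le S^{p+1}\|f\|_r^{p+1}-A_p\|f\|_r^{p-\theta}\|f\|_1^{1+\theta}, \label{rem ineq}
\end{align}
where $C$ and $A_p>0$ depend only on $N$, $p$ and $B$. As $p \downarrow \frac{2}{N-2}$, $C$ stays bounded and $A_p \to \infty$.
\end{lemma}
\begin{proof}
Normalize $\|f\|_r=1$, and put $m=\|f\|_1$ and $W=\Gamma*f \ge Gf$. Then $m \le C$, and the weak $L^{N/(N-2)}$-norm of $W$ is at most $Cm$.

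Suppose first that $p<\frac{N}{N-2}$, so that $\theta=p$. The weak bound gives \eqref{interp}. Since $W(x) \ge cm|x|^{2-N}$ outside $B$,
\[S^{p+1}-\int(Gf)^{p+1} \ge \int_{\R^N \setminus B}W^{p+1} \ge \frac{c\,m^{p+1}}{(N-2)p-2},\]
where $c$ depends only on $N$ and $B$. This proves \eqref{rem ineq} and the last assertion.

Suppose now that $p>\frac{N}{N-2}$, so that $\theta=\frac{q+1}{p+1} \ge 1$. Let $n=\int_{\R^N}W^p$ and $w=S^{-p-1}\Gamma*W^p$. Then $\|w\|_{q+1} \le 1$.
Interpolating between weak $L^{N/(N-2)}$ and $L^{p+1}$ for $W$, and between weak $L^{N/(N-2)}$ and $L^{q+1}$ for $w$, we find
\begin{equation}\label{two}
n \le Cm^\theta, \qquad \int_{\R^N}w^q \le Cn^{1/\theta}.
\end{equation}
The first inequality gives \eqref{interp}. Write $S^{p+1}-\int(Gf)^{p+1}=d_1+d_2$, where $d_1=S^{p+1}-\int_{\R^N}W^{p+1} \ge 0$.
The maximum principle shows that $Gf \le (W-cm)_+$. Moreover, $W \ge cm$ in $2B$, and $\int_{\R^N \setminus 2B}W^p \le Cm^p \le C\int_{2B}W^p$. Therefore
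\[d_2 \ge \int_{\R^N}W^p\min\{W,cm\} \ge cmn.\]
On the other hand, $\int fw=1-S^{-p-1}d_1$, and so
\[\int_{\R^N}\left(\frac{f^r}{r}+\frac{w^{q+1}}{q+1}-fw\right) \le S^{-p-1}d_1.\]
The integrand is non-negative, and it is at least $cf^r$ on $\{f>2w^q\}$. By H\"older's inequality and \eqref{two}, we get $m \le Cn^{1/\theta}+Cd_1^{1/r}$.
Thus either $d_2 \ge cm^{1+\theta}$, or $d_1 \ge cm^r \ge cm^{1+\theta}$.
\end{proof}

\begin{lemma}\label{thin}
Let $\sd$ be the pseudo-metric of case (L).

\noindent \textup{(1)} Every subset of $\Omega$ of sufficiently small $\sd$-diameter has its convex hull in $\Omega'$.

\noindent \textup{(2)} For each $a>0$, Green's function $G_t(x,y)$ of $-\Delta$ in $\Omega_t$ tends to zero as $t \to 0$, uniformly on $\{\sd(x,y) \ge a\}$.
\end{lemma}
\begin{proof}
(1) A set of $\sd$-diameter less than $1/n$ lies in a connected subset of $\Omega$ whose projection to $\R^{N-1} \times \{0\}$ has diameter at most $2/n$.
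As $n \to \infty$, any Hausdorff limit of the closures of such connected sets is a point or a vertical segment in $\overline\Omega$. This limit has a convex neighborhood in $\Omega'$.

(2) Let $O$ be the connected component of $x$ in $\Omega_t \cap \{|z'-x'|<a/4\}$. For $z \in O$ we have $\sd(z,x) \le a/2$. Hence $\sd(z,y) \ge a/2$ and $|z-y| \ge cta$.
So $G_t(\cdot,y)$ is harmonic and bounded by $Ct^{2-N}$ in $O$, and it vanishes on the part of $\pa O$ where $|z'-x'|<a/4$. If $b$ is the radius of $B$, the function
\[\cos\left(\frac{z_N}{bt}\right)\sum_{l=1}^{N-1}\cosh\left(\frac{z_l-x_l}{bt}\right)\]
is harmonic and positive in $\Omega_t$. It is at most $N-1$ at $x$, and at least $ce^{c/t}$ where $|z'-x'|=a/4$. By comparison, $G_t(x,y) \le Ct^{2-N}e^{-c/t}$.
\end{proof}

\section{Regularity and the half-space problem}\label{sec reg}
The proof of the next lemma uses the subadditive operator introduced by Hang \cite[Section 2]{Ha}.

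\begin{lemma}\label{bounded}
Let $u \in L^{q+1}(\R^N)$ and $v \in L^{p+1}(\R^N)$ satisfy $0 \le u \le \Gamma*v^p$ and $0 \le v \le \Gamma*u^q$. Then $u,v \in L^\infty(\R^N)$.
\end{lemma}
\begin{proof}
Let $\vartheta=\min\{p,1\}$. For $a,w \ge 0$, define
\[\mct_aw=\Gamma*\left[v^{p-\vartheta}\big(\Gamma*(aw^{1/\vartheta})\big)^\vartheta\right].\]
This operator is monotone and homogeneous of degree one in $w$, and it is subadditive by Minkowski's inequality. Write $\frac1l=\frac{1}{q+1}-e$. For all small $e \ge 0$, the H\"older and HLS inequalities give
\[\|\mct_aw\|_l \le C\|a\|_{\frac{q+1}{q-1/\vartheta}}^\vartheta\|w\|_l.\]
Take $a=u^{q-1/\vartheta}$ and $a'=a\mone_{\{u>L\}}$. Then $u \le \mct_{a'}u+h$, where $h=\mct_a\min\{u,L\} \in L^{q+1} \cap L^l$.
Fix a small $e>0$. For $L$ large, $\mct_{a'}$ has norm at most $\frac12$ on both $L^{q+1}$ and $L^l$. Iterating, we obtain $u \le \sum_{j \ge 0}\mct_{a'}^jh \in L^l$.

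Applying the HLS inequality to the two hypotheses now replaces $e$ by $pqe$. Since $pq>1$, after finitely many steps one of $u^q$ and $v^p$ lies in Lebesgue spaces with exponents on both sides of $N/2$. Then one of $u$ and $v$ is bounded, and hence so is the other.
\end{proof}

In particular, the non-negative finite-energy solutions in the proof of Proposition \ref{PS} are bounded. By elliptic regularity, they are $C^2$ up to the boundary. By the strong maximum principle, they are either zero or positive.

\begin{lemma}
The system has no positive solution in $\{x_N>0\}$ which vanishes on the boundary and satisfies $u \in L^{q+1}$, $v \in L^{p+1}$, $\nabla u \in L^{p^*}$ and $\nabla v \in L^{q^*}$.
\end{lemma}
\begin{proof}
We use the Rellich identity of \cite{Mi}. The vector field
\[\pa_Nu\,\nabla v+\pa_Nv\,\nabla u-\left(\nabla u \cdot \nabla v-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\right)e_N\]
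is divergence free. It is integrable, because $p^*$ and $q^*$ are conjugate exponents. Testing it with cut-off functions that increase to $1$, we get $\int_{\{x_N=0\}}\pa_Nu\,\pa_Nv=0$. This contradicts Hopf's lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M. A. M. Alghamdi and H. Chtioui, \emph{Nonlocal Choquard equations involving critical Hardy-Littlewood-Sobolev exponent: the effect of the topology of the domain}, arXiv:2412.12950.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BLR} A. Bahri, Y. Li and O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 67--93.

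\bibitem{Br} H. Brezis, \emph{Elliptic equations with limiting Sobolev exponents -- the impact of topology}, Comm. Pure Appl. Math. \textbf{39} (1986), S17--S39.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. \textbf{62} (1985), 73--86.

\bibitem{Con} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 209--212.

\bibitem{Di} W. Y. Ding, \emph{Positive solutions of $\Delta u+u^{(n+2)/(n-2)}=0$ on contractible domains}, J. Partial Differential Equations \textbf{2} (1989), 83--88.

\bibitem{GHPY} Y. Guo, Y. Hu, S. Peng and T. Yuan, \emph{Classification of positive solutions to the critical Lane-Emden system}, arXiv:2610.27875.

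\bibitem{Ha} F. Hang, \emph{On the integral systems related to Hardy-Littlewood-Sobolev inequality}, Math. Res. Lett. \textbf{14} (2007), 373--383.

\bibitem{HV} J. Hulshof and R. C. A. M. van der Vorst, \emph{Asymptotic behaviour of ground states}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2423--2431.

\bibitem{JK} S. Jin and S. Kim, \emph{Coron's problem for the critical Lane-Emden system}, arXiv:2210.13068.

\bibitem{Lie} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I and II}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 1, 145--201, and no. 2, 45--121.

\bibitem{Mi} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations \textbf{18} (1993), 125--151.

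\bibitem{So} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem{Va} R. C. A. M. van der Vorst, \emph{Variational identities and applications to differential systems}, Arch. Rational Mech. Anal. \textbf{116} (1991), 375--398.
\end{thebibliography}

\end{document}
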